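# Poisson structures on the Poincaré and conformal supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fermionic part of every triangular $r$-matrix on any real Lie superalgebra with positive energy. The odd generators give rise to a supertranslation algebra whose positive cone is homogeneous, and every homogeneous convex cone occurs. For the Poincaré superalgebras, in any dimension $n\ge4$ and with any number of supercharges, all Lie superbialgebra structures are coboundary. We classify them in terms of bosonic triangular $r$-matrices, explicitly for $n=4$. We also treat the triangular and the non-split $r$-matrices of the conformal superalgebras, and find new unimodular solutions of both kinds for $psu(2,2|4)$.

## 1 Introduction

Zakrzewski [24] proved that every Poisson structure on the Poincaré group comes from a classical $r$-matrix. In four dimensions he listed all of them except for one case of the modified Yang–Baxter equation. The same question for spacetime supersymmetry asks for all first-order quantum deformations of the Poincaré, anti-de Sitter and conformal superalgebras. For $psu(2,2|4)$, the $r$-matrices also label the Yang–Baxter deformations of the $AdS_5\times S^5$ superstring.

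Only particular families have been available. The four-dimensional $\kappa$-deformation was extended to supersymmetry in [15], and super-Jordanian $r$-matrices were studied in [20]. Borowiec, Lukierski, Mozrzymas and Tolstoy [3, 4] extended many entries of Zakrzewski's table to $N=1,2$, and described their classification as partial. For $psu(2,2|4)$, the Jordanian solutions and their unimodular extensions were classified by Borsato and Driezen [5], following [21]. Solutions of Drinfeld–Jimbo type were analysed in [8, 13].

We show that positivity of the energy makes the fermionic part of the problem completely solvable. The results are as follows.

1. On any Lie superalgebra with positive energy, the fermionic part of a triangular $r$-matrix is determined by its image, and it defines a homogeneous convex cone (Theorem 3.1).
2. For all Poincaré superalgebras we find all Lie superbialgebra structures (Theorems 4.1 and 4.2). Supersymmetry forces a non-triangular structure to be of $\kappa$-type. In four dimensions this also settles the case left open in [24].
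3. For the conformal superalgebras, the triangular $r$-matrices involving supercharges form three families (Theorem 5.1). We also find all solutions of the non-split modified equation (Theorem 5.2). Not all of them are of Drinfeld–Jimbo type, even among the unimodular ones.

The purely bosonic triangular $r$-matrices, known from [24] for the four-dimensional Poincaré algebra, are taken as input and are not classified here. We use two classical ideas: Drinfeld's description of $r$-matrices by Lagrangian subalgebras [11], and the description of solutions of a Riccati equation by invariant Lagrangian subspaces, familiar from control theory [23].

Section 2 fixes the notation and Section 3 contains the general theorem. Sections 4 and 5 state the results for the Poincaré and conformal superalgebras, and Sections 6 and 7 prove them. All algebras are real and finite-dimensional. All tensors and cocycles are even.

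## 2 Preliminaries

### 2.1 Doubles

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a Lie superalgebra. A Poisson structure on the corresponding supergroup is given by a cocycle $\delta:\mathfrak g\to\bigwedge^2\mathfrak g$ whose transpose is a Lie superbracket [1]. The coboundary $\partial r:X\mapsto X\cdot r$ has this property if and only if $[r,r]$ is invariant, and then $r$ is called an *$r$-matrix*. We write
$$r=r_0+\rho,\qquad r_0\in{\textstyle\bigwedge^2}\mathfrak g_0,\quad\rho\in S^2\mathfrak g_1 .$$
We regard $r_0$ and $\rho$ as maps $\mathfrak g_0^*\to\mathfrak g_0$ and $\mathfrak g_1^*\to\mathfrak g_1$, with $(X\wedge Y)(\xi)=\xi(X)Y-\xi(Y)X$. Thus $X\cdot\rho=X\rho+\rho X^T$. For $\xi\in\mathfrak g_0^*$ put
$$\Gamma_\xi(Q,Q')=\xi([Q,Q']),\qquad Q,Q'\in\mathfrak g_1 .$$
This form is also viewed as a map $\mathfrak g_1\to\mathfrak g_1^*$.

Invariant elements $\phi\in\bigwedge^3\mathfrak g$ correspond to the brackets on $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ for which the canonical pairing is invariant, $\mathfrak g$ is a subalgebra and $[\mathfrak g,\mathfrak g^*]\subset\mathfrak g^*$. The tensor $\phi$ is the bracket $\mathfrak g^*\times\mathfrak g^*\to\mathfrak g$. One has $[r,r]=-2\phi$ if and only if the graph $\mathfrak e=\mathfrak e_0\oplus\mathfrak e_1$ of $r$ is a subalgebra of $\mathfrak d$ [11]. We then say that $r$ has *type* $\phi$.

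The space $\mathfrak d_1=\mathfrak g_1\oplus\mathfrak g_1^*$ is a symplectic $\mathfrak d_0$-module. We normalize the identification of its second summand, and hence $\rho$, so that
$$[\xi,Q]=\Gamma_\xi Q,\qquad[\xi,\zeta]=\Phi_\xi\zeta\qquad(\xi\in\mathfrak g_0^*,\ Q\in\mathfrak g_1,\ \zeta\in\mathfrak g_1^*).$$
Here $\Phi$ is the component of $\phi$ in $\mathfrak g_0\otimes S^2\mathfrak g_1$. The component in $\bigwedge^3\mathfrak g_0$ is denoted by $\phi_0$.

**Lemma 2.1.** *The element $r$ has type $\phi$ if and only if $r_0$ has type $\phi_0$ and $\mathfrak e_1$ is invariant under $\mathfrak e_0$. The latter condition is the Riccati equation*
$$r_0(\xi)\cdot\rho=\rho\,\Gamma_\xi\,\rho-\Phi_\xi,\qquad\xi\in\mathfrak g_0^*.\tag{1}$$

**Proof:** A Lagrangian subspace is a subalgebra exactly when $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on it. With three even arguments this says that $\mathfrak e_0$ is a subalgebra. With one even argument it says that $[\mathfrak e_0,\mathfrak e_1]\subset\mathfrak e_1$. Applying $\xi+r_0(\xi)$ to $\zeta+\rho\zeta$ gives (1). Q.E.D.

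### 2.2 Triangular $r$-matrices

An $r$-matrix of type $0$ is called *triangular*. Its image $\mathfrak l=\mathfrak l_0\oplus U$ is a subalgebra, called the *carrier*. The formula $\omega(r_0\xi,Y)=\xi(Y)$ defines a nondegenerate 2-cocycle on $\mathfrak l_0$. Let $\beta=\rho^{-1}$, a nondegenerate symmetric form on $U$. With $\Phi=0$, equation (1) says that $U$ is $\mathfrak l_0$-invariant, that $[U,U]\subset\mathfrak l_0$, and that
$$\omega(X,[Q,Q'])=\beta(XQ,Q')+\beta(Q,XQ'),\qquad X\in\mathfrak l_0,\ Q,Q'\in U.\tag{2}$$

We write $d\nu(X,Y)=\nu([X,Y])$, and record two standard facts.

**Lemma 2.2.** *Let $\omega$ be a 2-cocycle on a Lie algebra $\mathfrak a$.*

(a) *If $\mathfrak q\subset\mathfrak a$ is semisimple, then $\omega=d\nu$ on $\mathfrak q\times\mathfrak a$ for some $\nu$. In particular, a reductive Lie algebra with a nondegenerate 2-cocycle is abelian.*

(b) *Let $\mathfrak a=\mathfrak b\ltimes\mathfrak w$ with $\mathfrak w$ abelian. Suppose that the eigenvalues of some $X\in\mathfrak b$ have real part $0$ on $\mathfrak b$ and $1$ on $\mathfrak w$. Then $\omega=\theta+d\nu$, with $\theta$ a cocycle on $\mathfrak b$ and $\nu\in\mathfrak w^*$. This form is nondegenerate if and only if $\mathfrak b\cdot\nu=\mathfrak w^*$ and $\theta$ is nondegenerate on the stabilizer of $\nu$.*

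**Proof:** For (a), apply Whitehead's lemma to the cocycle $Z\mapsto\omega(Z,\cdot)$. If $\mathfrak q=[\mathfrak a,\mathfrak a]\ne0$, then a nonzero element of $\mathfrak q$ fixing $\nu|_{\mathfrak q}$ lies in the kernel of $\omega$.

For (b), split $\omega$ according to the number of arguments in $\mathfrak w$. The element $X$ acts trivially on cohomology, and invertibly on the parts with one or two such arguments. These parts are therefore coboundaries. The criterion follows by reduction with respect to the isotropic subspace $\mathfrak w$. Q.E.D.

## 3 Lie superalgebras with positive energy

We say that $\mathfrak g$ has *positive energy* if $\Gamma_\xi$ is positive definite for some $\xi$. This holds whenever $\mathfrak g$ has a faithful unitary representation (cf. [18]).

For a subspace $U\subset\mathfrak g_1$, let $\mathfrak v=[U,U]$ be the span of the brackets. The map $\eta\mapsto\Gamma_\eta$ from $\mathfrak v^*$ to symmetric forms on $U$ is injective. Hence
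$$C_U=\{\eta\in\mathfrak v^*:\Gamma_\eta>0\}$$
is a nonempty open convex cone containing no line.

**Theorem 3.1.** *Let $\mathfrak g$ have positive energy, and let $r_0\in\bigwedge^2\mathfrak g_0$ be triangular with carrier $(\mathfrak l_0,\omega)$. The triangular $r$-matrices $r_0+\rho$ are in bijection with the $\mathfrak l_0$-invariant subspaces $U\subset\mathfrak g_1$ such that $\mathfrak v\subset\mathfrak l_0$ and, for some $\eta\in\mathfrak v^*$,*
$$\omega(X,v)=\eta([X,v]),\qquad X\in\mathfrak l_0,\ v\in\mathfrak v.\tag{3}$$
*The covector $\eta$ is unique, and $\rho=\Gamma_\eta^{-1}\in S^2U$. Moreover:*

(a) *the simply connected group of $\mathfrak l_0$ acts transitively on $C_U$;*

(b) *for some $X\in\mathfrak l_0$, all eigenvalues of $X$ on $U$ have real part $\frac12$;*

(c) *$[\mathfrak v,U]=0$ and $[\mathfrak v,\mathfrak v]=0$.*

**Proof:** Let $r_0+\rho$ be triangular, with $U$ and $\beta$ as in Section 2.2. For a symmetric form $B$ on $U$ put $X\star B=B(X\cdot,\cdot)+B(\cdot,X\cdot)$. The space $\mathcal W=\{\Gamma_\eta:\eta\in\mathfrak v^*\}$ is stable under $\star$, and (2) reads $X\star\beta=\Gamma_{\omega(X,\cdot)}$.

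Choose $\xi$ with $\Gamma_\xi>0$. For large $s$, the form $\beta_s=\beta+s\Gamma_\xi$ is positive definite. The form $\omega_s=\omega+s\,d\xi$ is then also nondegenerate, since its Pfaffian is a polynomial in $s$ which does not vanish at $0$. As $X\star\beta_s=\Gamma_{\omega_s(X,\cdot)}$, we obtain
$$\mathfrak l_0\star\beta_s=\mathcal W.\tag{4}$$

Take $X$ with $X\star\beta_s=\Gamma_\xi$. If $Xz=\mu z$ with $0\ne z\in U_{\mathbb C}$, then $2\operatorname{Re}\mu\;\beta_s(z,\bar z)=\Gamma_\xi(z,\bar z)>0$. So all eigenvalues of $X$ on $U$ have positive real part, and $X\star$ is invertible on the space of all symmetric forms. It preserves $\mathcal W$ and maps $\beta$ into $\mathcal W$. Hence $\beta=\Gamma_\eta$ for some $\eta$, and (2) becomes (3). Since $X$ is invertible on $\mathfrak v$, equation (3) determines $\eta$.

Now $\beta_s\in\mathcal W$, and by (4) its orbit in $C_U$ is open. The group preserves the Riemannian metric $\operatorname{tr}(B^{-1}dB)^2$ on $C_U$. An open orbit of isometries contains a ball of fixed radius around each of its points, so it is also closed. This proves (a).

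For (b), take $X$ with $X\star\beta_s=\beta_s$. Then $X-\frac12$ is skew for a positive form. The real parts of the eigenvalues of this $X$ are $1$ on $\mathfrak v$. They would be $\frac32$ on $[\mathfrak v,U]\subset U$ and $2$ on $[\mathfrak v,\mathfrak v]\subset\mathfrak v$. This proves (c).

Conversely, let $U$ and $\eta$ satisfy (3). Then $\beta=\Gamma_\eta$ satisfies (2). If $Q$ is in the kernel of $\beta$, then $\omega(\mathfrak l_0,[Q,Q])=0$ by (2). So $[Q,Q]=0$, and $Q=0$. Q.E.D.

There is no further restriction on the subalgebra generated by the odd part.

**Corollary 3.2.** *Let $\mathfrak j=\mathfrak v\oplus U$ have positive energy, with $\mathfrak v=[U,U]$. It is generated by the odd part of the carrier of a triangular $r$-matrix, on some superalgebra with positive energy, if and only if $\mathfrak v$ is central and $\operatorname{Aut}\mathfrak j$ is transitive on $C_U$. Every homogeneous convex cone arises in this way.*

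**Proof:** Necessity is Theorem 3.1. Conversely, $\operatorname{Aut}\mathfrak j\subset GL(U)$ is real algebraic. Its identity component is therefore a product $TK$, with $T$ connected triangular and $K$ compact [22]. The group $K$ fixes some $\eta\in C_U$, so $T$ is transitive on $C_U$. The stabilizer of $\eta$ in $T$ is orthogonal and triangular, hence discrete. Thus $d\eta$ is nondegenerate on $\operatorname{Lie}T\ltimes\mathfrak v$, and Theorem 3.1 applies to $\operatorname{Lie}T\ltimes\mathfrak j$.

Every homogeneous cone is the set of positive forms in a space $\mathcal W$ of symmetric forms on some $U$, with a subgroup of $GL(U)$ acting transitively [19, 14]. For the last assertion, take $\mathfrak v=\mathcal W^*$. Q.E.D.

The case of a ray will occur often. If $[U,U]=\mathbb Re$ with $e\neq0$, write $[Q,Q']=\beta(Q,Q')e$. The form $\beta$ is definite, and we put
$$\rho_{U,e}=\beta^{-1}\in S^2U,\qquad\rho_{0,e}=0 .$$
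We call a triangular $r_0$ *Jordanian at $e$* if
$$[r_0(\xi),e]=\xi(e)\,e\qquad\text{for all }\xi\in\mathfrak g_0^*.$$
This is (3) for $\mathfrak v=\mathbb Re$ and $\eta(e)=1$. So the solutions with $\dim\mathfrak v=1$ are exactly the $r_0+\rho_{U,e}$, with $r_0$ Jordanian at $e$ and $U\neq0$ invariant under its carrier.

**Lemma 3.3.** *Let $\mathfrak g$ have positive energy and let $r_0$ have type $\phi_0$. Then every $\mathfrak e_0$-invariant Lagrangian subspace of $\mathfrak d_1$ is the graph of a solution of* (1).

**Proof:** The quadratic form $\psi\mapsto\langle[\xi+r_0(\xi),\psi],\psi\rangle$ vanishes on such a subspace, and on $\mathfrak g_1$ it equals $\Gamma_\xi$. For suitable $\xi$ this is definite, so the subspace is transverse to $\mathfrak g_1$. Q.E.D.

## 4 The case of the Poincaré supergroups

Let $V$ have a metric $g$ of signature $(1,n-1)$ and an orthonormal basis $e_0,\dots,e_{n-1}$ with $g(e_0,e_0)=1$. Put
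$$\mathfrak h=so(V),\qquad v^\flat=g(v,\cdot),\qquad\Omega_{x,y}z=g(y,z)x-g(x,z)y .$$
Let $S\ne0$ be a Euclidean space with symmetric anticommuting involutions $\gamma_1,\dots,\gamma_{n-1}$, and put $\gamma_0=1$. The *Poincaré superalgebra* has $\mathfrak g_0=\mathfrak h\ltimes V$ and $\mathfrak g_1=S$. The boost $\Omega_{e_i,e_0}$ acts on $S$ as $\frac12\gamma_i$, translations act trivially, and
$$[Q,Q']=\sum_\mu(Q,\gamma_\mu Q')\,e_\mu .$$
This covers every number and chirality of supercharges.

Define
$$\hat v=\Gamma_{v^\flat}=v^0-\sum v^i\gamma_i:S\to S^*,\qquad\check v=v^0+\sum v^i\gamma_i:S^*\to S .$$
Both depend equivariantly on $v$, and the Clifford relations give
$$\check x\hat v=g(x,v)+2\Omega_{x,v},\qquad\check x\hat v\check x=2g(x,v)\check x-g(x,x)\check v.\tag{5}$$
For a null vector $e$, the space $S_e=\ker\hat e$ consists of the $Q$ with $[Q,Q]\in\mathbb Re$. It has half the dimension of $S$.

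**Theorem 4.1.** *Let $n\geq 4$. Every cocycle $\mathfrak g\to\bigwedge^2\mathfrak g$ equals $\partial r$ for a unique $r$. The invariants in $\bigwedge^3\mathfrak g$ form a line, parametrized by $t\in\mathbb R$ as follows:*
$$[v^\flat,w^\flat]=t\,\Omega_{v,w},\qquad\Phi_{v^\flat}=\tfrac t4\,\check v,\qquad\Phi|_{\mathfrak h^*}=0 .$$

Following [24], put $b_x=g^{jk}e_j\wedge\Omega_{x,e_k}$. For non-null $x$ let $W=x^\perp$ and $\mathfrak g_W=so(W)\ltimes W$. Let $E$ be the derivation of $\mathfrak g_W$ equal to $0$ on $so(W)$ and $1$ on $W$. We say that $r_0$ is of *$\kappa$-type* if
$$r_0=b_x+x\wedge X+r',\qquad X\in\mathfrak g_W,\quad r'\in{\textstyle\bigwedge^2}\mathfrak g_W\ \text{triangular},\quad X\cdot r'=Er'.\tag{6}$$

**Theorem 4.2.** *Let $n\ge4$. The $r$-matrices $r_0+\rho$ of the Poincaré superalgebra are exactly the following.*

(I) *$t=0$. Here $r_0$ is triangular. Either $\rho=0$, or $r_0$ is Jordanian at a null vector $e$ and $\rho=\rho_{U,e}$, where $U\subset S_e$ is any subspace invariant under the carrier of $r_0$.*

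(II) *$t>0$. Here $r_0$ has the form* (6) *with $g(x,x)=t$. After a translation, $X$ and the carrier of $r'$ lie in one abelian subalgebra of $so(W)$. Then*
$$\rho=\tfrac12\check x-\rho_{U,x},$$
*where $U\subset S$ is any subspace with $[U,U]\subset\mathbb Rx$ which is invariant under $X$ and the carrier of $r'$.*

(III) *$t<0$. Here $r_0$ has the form* (6) *with $g(x,x)=t$. Either $\rho=\frac12\check x$, or*
$$\rho=\tfrac12\check x+\rho_{U,e}.$$
*In the second case $e\in W$ is null, $[X,e]=e$, and $r'$ is Jordanian at $e$. The subspace $U\subset S_e$ is any subspace invariant under $X$ and the carrier of $r'$.*

*In* (II) *and* (III), *any presentation* (6) *of $r_0$ may be used.*

**Corollary 4.3.** *An $r$-matrix of the Poincaré algebra extends to the superalgebra if and only if it is triangular or of $\kappa$-type. In every odd dimension $n\ge5$ some $r$-matrices do not extend. For $n=4$ all of them extend, and Table 1 gives the solutions with $t\ne0$, up to inner automorphisms and a scalar factor.*

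In the table,
$$r=b_x+\tfrac12\check x+x\wedge X+r'+\sigma,$$
and $e_\pm=e_0\pm e_3$, $H=\Omega_{e_3,e_0}$, $M=\Omega_{e_2,e_1}$, $K=\Omega_{e_1,e_+}$. The parameters $\alpha,\beta$ are real, with $\beta\ne0$.

| | $x$ | $X$ | $r'$ | $\sigma$ |
|---|---|---|---|---|
| 1 | $e_0$ | $\alpha M$ | $0$ | $-\rho_{U,e_0}$, with $[U,U]\subset\mathbb Re_0$, $XU\subset U$ |
| 2 | $e_2$ | any element of $so(W)$ | $0$ | $0$ |
| 3 | $e_2$ | $\alpha K$ | $\beta H\wedge K$ | $0$ |
| 4 | $e_2$ | $\frac12H$ | $\beta e_+\wedge K$ | $0$ |
| 5 | $e_2$ | $2H$ | $\beta e_+\wedge e_1$ | $0$ |
| 6 | $e_2$ | $H+\alpha e_+$ | $0$ | $0$ |
| 7 | $e_2$ | $H+\alpha e_+$ | $\beta e_+\wedge H$ | $\rho_{U,\beta e_+}$, with any $U\subset S_{e_+}$ |

*Table 1: The non-triangular $r$-matrices for $n=4$.*

The bosonic parts of rows 4 and 7 do not appear in [24]. Bosonic solutions with no component in $\bigwedge^2\mathfrak h$ are related to left-invariant Lorentzian metrics of constant curvature. Such metrics were studied in dimension four, among the Einstein metrics, in [7].

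For $n=4$ and $t=0$, we apply (I) to the complete list in [24, Table 1]. The entries that are Jordanian at a null vector are 2 (with $\beta_1\ne0$), 3 (with $\beta\ne0$), 7, 8, 9, 17 and 18. In each case that vector is a multiple of $e_+$. On $S_{e_+}\cong\mathbb C^N$, the rotation $M$ acts as $\frac i2$, the boost $H$ as $\frac12$, and the null rotations as $0$. So $U$ is any complex subspace if the entry involves $M$, and any real subspace otherwise.

## 5 The case of the conformal supergroups

By a *conformal superalgebra* we mean a Lie superalgebra with positive energy such that

- $\mathfrak g_0=so(2,n)\oplus\mathfrak k$, with $n\ge3$;
- $\mathfrak k$ is the Lie algebra of a compact group acting on $\mathfrak g_1$;
- $\mathfrak g_1$ is a sum of spinor modules of $so(2,n)$.

The examples in Nahm's list [17] are
$$osp(N|4),\quad su(2,2|N)\ (N\neq4),\quad psu(2,2|4),\quad F(4),\quad osp(8^*|2N).\tag{7}$$
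They are also the anti-de Sitter superalgebras in dimension $n+1$.

Let $D$ be the dilation. Its eigenspaces with eigenvalues $1$ and $\frac12$ are the translations $V$ and the supercharges $S$. For null $e\in V$, let $S_e$ be the $\frac12$-eigenspace in $S$ of a boost $H$ with $He=e$. Again $Q\in S_e$ if and only if $[Q,Q]\in\mathbb Re$.

**Theorem 5.1.** *Up to inner automorphisms, the triangular $r$-matrices with $\rho\ne0$ on a conformal superalgebra are exactly the following.*

(A) *$r=r_0+\rho_{U,e}$. Here $e\in V$ is null, $r_0$ is Jordanian at $e$, and $0\ne U\subset S_e$ is invariant under the carrier of $r_0$.*

(B) *$r=e\wedge(D+m)+c+\rho_{U,e}$. Here $e\in V$ is timelike, and $m\in\mathfrak t$, $c\in\bigwedge^2\mathfrak t$ for an abelian subalgebra $\mathfrak t\subset so(e^\perp)\oplus\mathfrak k$. The subspace $U\subset S$ satisfies $[U,U]=\mathbb Re$ and is invariant under $m$ and the carrier of $c$.*

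(C) *The $r$-matrices*
$$r=e_+\wedge Y_++e_-\wedge Y_-+\sum_jf_j\wedge K_j+\alpha\,e_+\wedge e_-+c+\rho_{U_+,e_+}+\rho_{U_-,e_-},$$
*built from the following data.*

- *$e_\pm\in V$ are independent null vectors, and $H$ is the boost in their plane with $He_\pm=\pm e_\pm$.*
- *$f_j$ is an orthonormal basis of a subspace $F\perp e_\pm$. We put $K_j=\Omega_{f_j,e_+}$ and $\mathfrak v=\langle e_+,e_-\rangle\oplus F$.*
- *$Y_\pm=\frac12(D\pm H)+m_\pm$ and $\alpha\in\mathbb R$. Here $m_\pm\in\mathfrak t$ and $c\in\bigwedge^2\mathfrak t$ for an abelian subalgebra $\mathfrak t\subset so(F)\oplus so(\mathfrak v^\perp)\oplus\mathfrak k$.*
- *$0\ne U_\pm\subset S_{e_\pm}$ are invariant under $m_+$, $m_-$ and the carrier of $c$, and satisfy $K_jU_-\subset U_+$ and $[U_+,U_-]\subset F$.*

The bosonic part of (C) is a chain of Jordanian $r$-matrices in the sense of [16]. Its cone is a Lorentz cone of dimension $2+\dim F$.

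The algebras (7) have a nondegenerate invariant form, which turns $r$ into a skew operator $R$. The *modified Yang–Baxter equation* is
$$[RX,RY]-R([RX,Y]+[X,RY])=\pm[X,Y].\tag{8}$$
The sign $-$ is the *split* case, with $\mathfrak d=\mathfrak g\oplus\mathfrak g$. The sign $+$ is the *non-split* case. There $\mathfrak d=\mathfrak g_{\mathbb C}$, with the imaginary part of the form, and $\mathfrak e=(R+i)\mathfrak g$.

For a compact Cartan subalgebra $\mathfrak t\subset\mathfrak g_0$, let $\mathfrak g^\alpha\subset\mathfrak g_{\mathbb C}$ be the root spaces. They are complex lines.

**Theorem 5.2.** *Let $\mathfrak g$ be one of the algebras* (7). *If $\mathfrak k$ is not abelian, the split equation has no solution. The solutions of the non-split equation are exactly those with*
$$\mathfrak e=(\lambda+i)\mathfrak t\ \oplus\bigoplus_{\gamma>0\ \mathrm{even}}\mathfrak g^\gamma\ \oplus\bigoplus_{\alpha\ \mathrm{odd}}\mathfrak e^\alpha .$$
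*Here $\mathfrak t$ and the positive system of even roots are arbitrary, and $\lambda$ is a skew endomorphism of $\mathfrak t$. The real subspaces $\mathfrak e^\alpha\subset\mathfrak g^\alpha$ satisfy:*

1. *$\mathfrak e^{-\alpha}$ is the annihilator of $\mathfrak e^\alpha$ in $\mathfrak g^{-\alpha}$;*
2. *if $\mathfrak e^\alpha\ne0$ and $[\mathfrak g^\gamma,\mathfrak g^\alpha]\ne0$ for an even $\gamma>0$, then $\mathfrak e^{\alpha+\gamma}=\mathfrak g^{\alpha+\gamma}$;*
3. *if $\mathfrak e^\alpha$ is a real line, then $\alpha\circ\lambda=0$.*

The Drinfeld–Jimbo solutions and their twists by $\mathfrak t$ are invariant under $\mathfrak t$. Those in which a real line occurs are not.

We call $r$ *unimodular* if the supertrace of the adjoint representation of $\mathfrak e$ vanishes. For triangular $r$ this is equivalent to the same condition on the carrier. Borsato and Wulff [6] showed that the unimodular $r$-matrices of $psu(2,2|4)$ deform $AdS_5\times S^5$ to solutions of type IIB supergravity.

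For $psu(2,2|4)$, take the positive even roots to be $\epsilon_j-\epsilon_k$ and $\delta_j-\delta_k$ for $j<k$, and put $d_{jk}=\dim_{\mathbb R}\mathfrak e^{\epsilon_j-\delta_k}$.

**Corollary 5.3.** (a) *In Theorem 5.1, unimodularity is equivalent to the following conditions.*

- *Case* (A): *$\operatorname{tr}\operatorname{ad}_{\mathfrak l_0}X=\frac12\chi(X)\dim U$ for $X\in\mathfrak l_0$, where $[X,e]=\chi(X)e$.*
- *Case* (B): *$\dim U=2$.*
- *Case* (C): *$\dim U_+=2+2\dim F$ and $\dim U_-=2$.*

*For $psu(2,2|4)$, the last condition can be met with $\dim F=0$, $1$ and $2$.*

(b) *A non-split solution on $psu(2,2|4)$ is unimodular if and only if $d_{jk}=2$ for $j<k$, $d_{jk}=0$ for $j>k$, and $d_{11}=d_{22}=d_{33}=d_{44}$.*

The solutions (C) lie outside the Jordanian class of [5], where $\dim[U,U]=1$. In (b), the common values $0$ and $2$ give the fully fermionic Dynkin diagrams singled out by Hoare and Seibold [13]. The value $1$ gives a third family, which is not of Drinfeld–Jimbo type.

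## 6 The proofs for the Poincaré supergroups

We use the following results of [24], valid for $n\ge4$.

- Every cocycle $\mathfrak g_0\to\bigwedge^2\mathfrak g_0$ is the coboundary of a unique element.
- The invariants in $\bigwedge^3\mathfrak g_0$ form a line.
- The component $c\in\bigwedge^2\mathfrak h$ of any $r$-matrix is triangular.

### 6.1 Cocycles

Let $\delta$ be a cocycle. Subtracting a coboundary $\partial r_0$, we may assume that $\delta(\mathfrak g_0)\subset S^2S$. By Whitehead's lemma we may also assume that $\delta(\mathfrak h)=0$, so that $\delta$ is $\mathfrak h$-equivariant. With a basis $Y_a$ of $\mathfrak h$, write
$$\delta(v)=B_v\in S^2S,\qquad\delta(Q)=\sum_aY_a\wedge C^aQ+\sum_\mu e_\mu\wedge A^\mu Q .$$
For $B\in S^2S$, the element $Q\cdot B$ is a fixed nonzero multiple of $\sum e_\mu\wedge B\gamma_\mu Q$.

The cocycle condition for the pair $(v,Q)$ equates $\sum Y_av\wedge C^aQ$ with $\pm Q\cdot B_v$. Contracting with $v^\flat$ gives $B_v\hat v=0$. As $\hat v$ is invertible for non-null $v$, we get $B=0$, and then $C^a=0$.

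Equivariance under boosts gives $A^i=-\frac12[\gamma_i,A^0]$ and $A^0=-\frac12[\gamma_i,A^i]$. Hence $A^0$ anticommutes with every $\gamma_i$, and $A^\mu=A^0\gamma_\mu$.

The cocycle condition for $(Q,Q)$ is $\sum e_\mu\wedge[Q,A^\mu Q]=0$. Its $e_0\wedge e_i$ component says that $\gamma_iA^0$ is skew, so $A^0$ is symmetric. Thus $A^0$ is an $\mathfrak h$-invariant element of $S^2S$, and $\delta$ is a multiple of $\partial A^0$.

Finally, if $r$ is invariant, then $r_0=0$, and $Q\cdot\rho=0$ for all $Q$ gives $\rho=0$.

### 6.2 Invariants

Let $t\ne0$. On the symplectic space $\Sigma=S\oplus S^*$ put $P_v=\hat v+\frac t4\check v$. By (5), $[P_v,P_w]=t\,\Omega_{v,w}$. So $\mathfrak s=\mathfrak h\oplus P_V$ is a subalgebra of $sp(\Sigma)$. It is isomorphic to $so(\widetilde V)$, where
$$\widetilde V=V\oplus\mathbb Ru,\qquad g(u,u)=-1/t,\qquad P_vu=v,\qquad P_vw=t\,g(v,w)u .$$

Form the double extension $\mathfrak d=\mathfrak s\oplus\Sigma\oplus\mathfrak s^*$. Here $\Sigma$ is odd, $\mathfrak s^*$ is abelian and commutes with $\Sigma$, and $[\psi,\psi']\in\mathfrak s^*$ is the functional $Z\mapsto\langle Z\psi,\psi'\rangle$. The Lagrangian subalgebra $\mathfrak h\oplus S\oplus\mathfrak h^\perp$ is $\mathfrak g$, with $\mathfrak h^\perp\cong V$. The Lagrangian complement $P_V\oplus S^*\oplus P_V^\perp$ is $\mathfrak g$-invariant, and $P_v=v^\flat$. This constructs the invariant of Theorem 4.1, and its component $\phi_0$ is nonzero.

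It remains to show that an invariant with $\phi_0=0$ vanishes. In its double, $V$ acts trivially on $\mathfrak d_1$, hence so does $[V,V^*]=\mathfrak h^*$. Moreover $V^*$ is abelian. Let $\Phi_\mu$ denote the values of $\Phi$ on the basis of $V^*$ dual to $e_\mu$. Then $\Phi_\mu\gamma_\nu=\Phi_\nu\gamma_\mu$. Thus $\Phi_i=\Phi_0\gamma_i$ and $\Phi_0[\gamma_1,\gamma_2]=0$, so $\Phi=0$. Theorem 4.1 is proved.

### 6.3 The case $t=0$

This argument works for $n\ge3$. Let $U\ne0$, and take $X$ as in Theorem 3.1(b). The hyperbolic part of its Lorentz component is conjugate to $s\,\Omega_{e_{n-1},e_0}$ with $s\ge0$. This acts on $S$ as $\frac s2\gamma_{n-1}$. Therefore $s=1$, and $U\subset S_e$ for a null vector $e$. So $[U,U]=\mathbb Re$, and (I) follows from the discussion of rays in Section 3.

### 6.4 The case $t\ne0$: the bosonic part

Let $r_0$ have type $t\ne0$, and let $\mathfrak f$ be the image of $\mathfrak e_0$ in $\mathfrak s$. It is the subalgebra consisting of the elements
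$$P_v+\operatorname{pr}_{\mathfrak h}r_0(\xi),\qquad\xi|_V=v^\flat .$$
Hence $\mathfrak fu=u^\perp$, and the stabilizer $\mathfrak f\cap\mathfrak h$ of $u$ is the carrier of $c$. By Lemma 2.1, a solution $\rho$ gives an $\mathfrak f$-invariant Lagrangian subspace of $\Sigma$.

**Lemma 6.1.** *The element $r_0$ is of $\kappa$-type if and only if $\mathfrak f$ preserves a null line in $\widetilde V$. Every element* (6) *has type $t=g(x,x)$.*

**Proof:** An invariant null line is not orthogonal to $u$, for otherwise it would be orthogonal to $\mathfrak fu=u^\perp$ as well. It is therefore spanned by $x+tu$, with $g(x,x)=t$.

We have $b_x(v^\flat)=\Omega_{x,v}$ and
$$(P_v+\Omega_{x,v})(x+tu)=g(x,v)(x+tu).$$
The elements $P_v+\Omega_{x,v}$ span an Iwasawa-type subalgebra $\mathfrak f_x$, consisting of a dilation and the nilradical of the stabilizer of this line. The graph of $b_x$ is $\mathfrak f_x\oplus\mathfrak f_x^\perp$, so $b_x$ has type $t$.

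It follows that $\mathfrak f$ preserves the line if and only if the $\mathfrak h$-components of the image of $r_0-b_x$ annihilate $x$. This means that $r_0=b+r'$, where $b=b_x+x\wedge X$, $X\in\mathfrak g_W$ and $r'\in\bigwedge^2\mathfrak g_W$.

Directly from the definition, $w\cdot b_x=x\wedge w$ for $w\in V$, and $so(W)\cdot b_x=0$. Thus $[b,b]=[b_x,b_x]$, and
$$Y\cdot b=x\wedge(EY-[X,Y]),\qquad Y\in\mathfrak g_W .$$
Consequently
$$[r_0,r_0]-[b_x,b_x]=\pm2\,x\wedge(Er'-X\cdot r')+[r',r'] .$$
The last term lies in $\bigwedge^3\mathfrak g_W$, so the two terms must vanish separately. This is (6). Q.E.D.

**Lemma 6.2.** *Suppose that $\mathfrak f$ preserves no null line. Then $t<0$, $\mathfrak f$ preserves an isotropic plane $\Pi$, and some $Y\in\mathfrak f$ has non-real eigenvalues on $\Pi$. Moreover, $\mathfrak f$ preserves no Lagrangian subspace of $\Sigma$.*

**Proof:** Suppose that $\widetilde V=A\oplus A^\perp$ is an invariant decomposition. The $A$-component of $u$ is orthogonal to $\mathfrak fu=u^\perp$. So $u$ lies in one summand, and that summand is all of $\widetilde V$.

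Next suppose that $\mathfrak f$ is irreducible. The only irreducible subalgebra of $so(1,n)$ is $so(1,n)$ itself [10]. By [9], the irreducible subalgebras of $so(2,n-1)$ are:

- the whole algebra;
- $u(1,p)$, $su(1,p)$ and $u(1)\oplus so(1,p)$, for $n-1=2p$;
- $so(1,2)$, for $n=4$.

The algebra $so(1,2)$ is too small to have an open orbit on the quadric through $u$. The algebra $u(1)\oplus so(1,p)$ has no open orbit either, since it preserves the nonconstant function $|z\cdot z|^2$ on the quadric in $\mathbb C^{1,p}$. In the other cases the stabilizer of $u$ is $\mathfrak h$, $u(p)$ or $su(p)$, with $p\ge2$. By Lemma 2.2(a), none of these is a carrier.

So $\mathfrak f$ preserves a degenerate subspace, and hence its radical. This radical must be an isotropic plane $\Pi$ on which $\mathfrak f$ acts irreducibly, and in particular $t<0$. An irreducible subalgebra of $gl(2,\mathbb R)$ contains an element $Y$ with non-real eigenvalues.

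The elliptic part $Y'\in\mathfrak s$ of $Y$ preserves every $Y$-invariant subspace of $\widetilde V$ and of $\Sigma$. After a conjugation it lies in the maximal compact subalgebra:
$$Y'=\theta J+m,\qquad J=2|t|^{-1/2}P_{e_0},\quad m\in so(n-1)\subset\mathfrak h .$$
The plane $\Pi$ projects isomorphically and $Y'$-equivariantly onto $\langle e_0,u\rangle$. Since $Y'$ is nonzero on $\Pi$, we have $\theta\ne0$.

Now $J$ is a complex structure on $\Sigma$ compatible with the symplectic form, and $\Sigma=S\otimes\mathbb C$. The complex trace of $Y'$ is $i\theta\dim S$, because $m$ is a real skew matrix on $S$. Every Lagrangian subspace is a real form of $(\Sigma,J)$. If $Y'$ preserved one, its complex trace would be real, a contradiction. Q.E.D.

Hence $r_0$ is of $\kappa$-type whenever (1) has a solution.

### 6.5 The case $t\ne0$: the fermionic part

Let $r_0$ be given by (6). By (5),
$$\Omega_{x,v}\cdot\tfrac12\check x=\tfrac12g(x,v)\check x-\tfrac t2\check v=\tfrac14\check x\hat v\check x-\tfrac t4\check v .$$
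Since $\mathfrak g_W$ fixes $\check x$, the element $\frac12\check x$ solves (1).

Put $\rho=\frac12\check x+\sigma$. Again by (5),
$$\tfrac12(\check x\hat v\sigma+\sigma\hat v\check x)=g(x,v)\sigma+\Omega_{x,v}\cdot\sigma .$$
So (1) becomes $\xi(x)(X\cdot\sigma-\sigma)+r'(\xi)\cdot\sigma=\sigma\Gamma_\xi\sigma$. This is equivalent to the two equations
$$t\,(X\cdot\sigma-\sigma)=\sigma\hat x\sigma,\tag{9}$$
$$r'(\xi)\cdot\sigma=\sigma\Gamma_\xi\sigma\qquad\text{whenever }\xi(x)=0.\tag{10}$$

Let $A\in so(W)$ be the linear part of $X$. A translation by $w\in W$ preserves the form (6) and replaces $X$ by $X+(1-A)w$.

**Timelike $x$.** After a Lorentz transformation and a rescaling of $r$, we have $x=e_0$. As $1-A$ is invertible, we may assume that $X=A$.

The eigenvalues of $A$ are imaginary, so $X\cdot r'=Er'$ forces $r'\in\bigwedge^2so(W)$. Its carrier is abelian by Lemma 2.2(a). The element $X$ normalizes this abelian subalgebra of a compact algebra, and therefore commutes with it.

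Equation (9) reads $[X,\sigma]=\sigma+\sigma^2$. Multiplying by $\sigma+\sigma^2$ and taking the trace gives $\operatorname{tr}(\sigma+\sigma^2)^2=0$. So $-\sigma$ is the orthogonal projection onto an $X$-invariant subspace $U$.

For $\xi\in\mathfrak h^*$, equation (10) says that the carrier of $r'$ preserves $U$. For $\xi=e_i^\flat$, it says that $\sigma\gamma_i\sigma=0$, that is, $[U,U]\subset\mathbb Rx$. This proves (II).

**Spacelike $x$.** Equation (10) says that $r'+\sigma$ is triangular on the $(n-1)$-dimensional Poincaré superalgebra $\mathfrak g_W\oplus S$, whose odd bracket is projected onto $W$. By Section 6.3, either $\sigma=0$ or $\sigma=\rho_{U,e}$, with $e\in W$ as in (I).

In the second case $[U,U]=\mathbb Re$ also holds in $\mathfrak g$, so $\sigma\hat x\sigma=0$. Equation (9) becomes $X\cdot\sigma=\sigma$. This means that $XU\subset U$ and $[X,e]=e$. Thus (III) holds, and Theorem 4.2 is proved.

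### 6.6 Proof of Corollary 4.3

The first assertion follows from Theorem 4.2, taking $U=0$ for existence.

Let $n=2p+1$ and $\widetilde V=\mathbb C^{1,p}$. Let $\mathfrak f$ be the sum of $\mathbb Ri$ and the solvable Iwasawa subalgebra of $su(1,p)$. It is complementary to $\mathfrak h$, so $\mathfrak f\oplus\mathfrak f^\perp$ is the graph of an $r$-matrix. It preserves no real line, so this $r$-matrix does not extend.

Now let $n=4$. Suppose that $r_0$ is not of $\kappa$-type, and take $\Pi$ and $Y$ from Lemma 6.2. Let $\mu,\bar\mu$ be the eigenvalues of $Y$ on $\Pi$. Choose $f\in\Pi^\perp\setminus\Pi$ with $Yf=0$. The vector $f$ is non-null, so it is not fixed by $\mathfrak f$. Hence the $Y$-invariant subspace $\mathfrak ff\subset\Pi$ equals $\Pi$.

On the stabilizer $gl(\Pi)\oplus(\Pi\wedge f)\oplus\bigwedge^2\Pi$ of $\Pi$, the eigenvalues of $\operatorname{ad}Y$ are
$$0,\ 0,\ \pm(\mu-\bar\mu);\qquad\mu,\ \bar\mu;\qquad\mu+\bar\mu .$$
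So $\mu$ and $\bar\mu$ occur only on $\Pi\wedge f$. The map $Z\mapsto Zf$ intertwines $\operatorname{ad}Y$ with $Y$. Therefore $\mathfrak f$ contains $\Pi\wedge f$, and with it $\bigwedge^2\Pi$.

The image of $\mathfrak f$ in $gl(\Pi)$ has dimension at least $2$, because $\mathfrak fu=u^\perp$ maps onto $\Pi^*$. Thus $\dim\mathfrak f\ge5$, and $c\ne0$. But the complete list for $c\ne0$ in [24] has only one entry with $t\neq0$. It is item 6 there, which is our row 3 and is of $\kappa$-type. This is a contradiction.

It remains to solve (6). For timelike $x$, abelian subalgebras of $so(3)$ have dimension at most one, which gives row 1.

Let $x=e_2$. The translation part of $X$ can be removed unless $A$ is conjugate to $H$, in which case it reduces to $\alpha e_+$. If $A$ has no nonzero real eigenvalue, then $r'\in\bigwedge^2so(1,2)$. This gives rows 2 and 3.

Otherwise we may take $A=sH$ with $s>0$, and $r'$ is annihilated by $sH-E$. The zero-weight element of $\bigwedge^2so(1,2)$ is not triangular, so it does not occur in $r'$. The remaining possibilities are
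$$e_+\wedge K\ \ (s=\tfrac12),\qquad e_+\wedge e_1\ \ (s=2),\qquad\beta e_+\wedge H+\beta'e_1\wedge K\ \ (s=1).$$
The last of these is triangular exactly when $\beta'=0$ or $\beta'=\beta$.

For $\beta'=\beta$, put $x'=e_2+\beta e_+$ and $H'=H+\beta\,\Omega_{e_+,e_2}$. Then
$$r_0=b_{x'}+x'\wedge(H'+\alpha e_+)-\beta e_+\wedge H',$$
which is a Lorentz transform of row 7. Among rows 2–7, only in row 7 is $r'$ Jordanian at a null vector. This gives the last column. Q.E.D.

## 7 The proofs for the conformal supergroups

### 7.1 Triangular solutions

The elements $[Q,Q]$, $Q\in S$, generate a Lorentz-invariant convex cone containing no line. For a suitable time orientation they are therefore causal and future directed.

Take $X$ as in Theorem 3.1(b). Its hyperbolic part is conjugate to $aD+bH$ with $a\ge b\ge0$. On the $(-\frac12)$-eigenspace of $D$, this element has eigenvalues $\frac12(-a\pm b)\le0$. So we may assume that $U\subset S$ and $\mathfrak v\subset V$. If $\mathfrak v$ contains no timelike vector, it is a null line, and we obtain (A).

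Suppose from now on that $\mathfrak v$ contains a timelike vector. In $\mathbb R^{2,n}$ the translations act as $\ell\wedge V$ for a null line $\ell$. The images of the elements of $\mathfrak v$ span $\ell\oplus\mathfrak v$, whose radical is $\ell$. As $\mathfrak l_0$ normalizes $\mathfrak v$, it follows that
$$\mathfrak l_0\subset(\mathbb RD\oplus so(\mathfrak v)\oplus\mathfrak c)\ltimes V,\qquad\mathfrak c=so(\mathfrak v^\perp)\oplus\mathfrak k .$$
The cone $C_U$ contains the future timelike covectors and is a single orbit. Hence it is the forward cone of $\mathfrak v^*$.

**The translations in $\mathfrak l_0$.** By transitivity, some $X\in\mathfrak l_0$ satisfies $\eta'\circ\operatorname{ad}X=\eta'$ for a given $\eta'\in C_U$. Its linear part is $D+Z$ with $Z$ elliptic. After a translation we have $X=D+Z$. Then $\mathfrak l_0=\mathfrak b\ltimes\mathfrak w$, where $\mathfrak w=\mathfrak l_0\cap V$ and $\mathfrak b$ commutes with $D$.

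By Lemma 2.2(b), $\omega=\theta+d\eta$, where $\eta\in\mathfrak w^*$ has an open orbit. Write $\mathfrak w=\mathfrak v\oplus(\mathfrak w\cap\mathfrak v^\perp)$. If the second summand were nonzero, the ratio of the two quadratic forms would be a nonconstant invariant on $\mathfrak w^*$. So $\mathfrak w=\mathfrak v$.

**The algebra $\mathfrak b$ is solvable.** The form $\theta+d\eta'$ is nondegenerate for generic $\eta'$, so we may choose such an $\eta'$ in $C_U$. Its stabilizer $\mathfrak b'\subset\mathfrak b$ lies in a compact algebra, and $\theta$ is nondegenerate on it. By Lemma 2.2(a), $\mathfrak b'$ is abelian.

Suppose that $\mathfrak b$ has a semisimple subalgebra $\mathfrak q\neq0$. A nonzero elliptic $Z\in\mathfrak q$ fixes a point of $C_U$. After conjugating $\mathfrak q$, we may assume that $Z\in\mathfrak b'$. Then Lemma 2.2(a) gives $\theta(Z,\mathfrak b')=\nu([Z,\mathfrak b'])=0$, a contradiction.

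**The case $\dim\mathfrak v=1$.** Here $\mathfrak b\subset\mathbb RD\oplus\mathfrak c$ is abelian. Choose $e\in\mathfrak v$ with $\eta(e)=1$. Choose $D+m\in\mathfrak b$ to be $\theta$-orthogonal to $\mathfrak b\cap\mathfrak c$. Inverting $\omega$ gives (B).

**The case $\dim\mathfrak v\ge2$.** A connected solvable group acting transitively on a hyperbolic space fixes a point at infinity. So, in the notation of (C),
$$\mathfrak b\subset(\mathbb RD\oplus\mathbb RH\oplus\mathfrak m)\ltimes\mathfrak n,\qquad\mathfrak m=so(F)\oplus\mathfrak c,\quad\mathfrak n=\langle K_j\rangle .$$
By transitivity on the cone, $\mathfrak b$ projects onto $\mathbb RD\oplus\mathbb RH$. After conjugation by $\exp\mathfrak n$, it contains an element of $H+\mathfrak m$. Thus $\mathfrak b=\mathfrak a\ltimes(\mathfrak b\cap\mathfrak n)$, where $\mathfrak a\subset\mathbb RD\oplus\mathbb RH\oplus\mathfrak m$ is solvable and hence abelian. Transitivity at a timelike covector vanishing on $F$ gives $\mathfrak n\subset\mathfrak b$.

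Lemma 2.2(b), applied to $\mathfrak b$, now yields
$$\omega=\theta_0+d(\nu+\eta),\qquad\theta_0\in{\textstyle\bigwedge^2}\mathfrak a^*,\quad\nu\in\mathfrak n^* .$$
The orbit of $\eta$ is open, so $\eta(e_+)\ne0$. Since $K_jf_k=\delta_{jk}e_+$, conjugation by $\exp\mathfrak n$ makes $\eta|_F=0$. Conjugation by $\exp F$ then makes $\nu=0$. Neither conjugation changes $\theta_0$. Openness of the orbit also gives $\eta(e_-)\ne0$, and we normalize $\eta(e_\pm)=1$.

The stabilizer of $\eta$ in $\mathfrak b$ is $\mathfrak a\cap\mathfrak m$, and $\theta_0$ is nondegenerate on it. Let $c$ be its inverse there. Choose $Y_\pm\in\mathfrak a$ of the stated form, $\theta_0$-orthogonal to $\mathfrak a\cap\mathfrak m$. The inverse of $\omega$ is then the bosonic part of (C), with $\alpha=\theta_0(Y_+,Y_-)$.

The subspace $U$ is invariant under the hyperbolic part $H$ of $Y_+-Y_-$, so $U=U_+\oplus U_-$. Since $[U_+,U_-]\subset F$, the form $\Gamma_\eta$ is block diagonal. This gives the fermionic part of (C), and the remaining conditions express the invariance of $U$.

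Conversely, the bosonic parts of (B) and (C) are the inverses of the cocycles just described, and the data (A)–(C) satisfy the conditions of Theorem 3.1. Theorem 5.1 is proved.

### 7.2 The modified equation

Decompose $\mathfrak g_0$ into its simple ideals and its centre. Write $R_{\mathfrak b\mathfrak a}:\mathfrak a\to\mathfrak b$ for the blocks of $R$. Projecting (8) gives two facts. Each $R_{\mathfrak a\mathfrak a}$ solves (8) on $\mathfrak a$. For $\mathfrak b\ne\mathfrak a$, the block $R_{\mathfrak b\mathfrak a}$ is a homomorphism from the bracket $[R_{\mathfrak a\mathfrak a}X,Y]+[X,R_{\mathfrak a\mathfrak a}Y]$ to that of $\mathfrak b$.

In the split case, let $\mathfrak a\subset\mathfrak k$ be a simple ideal. The operator $R_{\mathfrak a\mathfrak a}$ is skew for a definite form, so $(R_{\mathfrak a\mathfrak a}+1)(R_{\mathfrak a\mathfrak a}-1)^{-1}$ is defined. By (8) it is an automorphism of $\mathfrak a$, and it has no nonzero fixed vector. A semisimple Lie algebra has no such automorphism.

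In the non-split case we use the classification of real simple Lie bialgebras [2]. On an absolutely simple algebra $\mathfrak a$ having a compact Cartan subalgebra, it shows that every non-split solution has graph
$$(\lambda_{\mathfrak a}+i)\mathfrak t_{\mathfrak a}\oplus\bigoplus_{\gamma>0}\mathfrak g^\gamma$$
for some compact Cartan subalgebra $\mathfrak t_{\mathfrak a}$. This applies to all simple ideals of $\mathfrak g_0$. The second bracket on $\mathfrak a$ is therefore solvable, with derived algebra $\mathfrak t_{\mathfrak a}^\perp$. The same holds for the centre, with $\mathfrak t_{\mathfrak a}=\mathfrak a$.

Of two distinct ideals, one lies in $\mathfrak k$; call it $\mathfrak b$. The image of $R_{\mathfrak b\mathfrak a}$ is solvable, hence abelian, so $R_{\mathfrak b\mathfrak a}$ vanishes on $\mathfrak t_{\mathfrak a}^\perp$. By skew-symmetry, $R_{\mathfrak a\mathfrak b}$ has image in $\mathfrak t_{\mathfrak a}$. This image is abelian, so $R_{\mathfrak a\mathfrak b}$ vanishes on $\mathfrak t_{\mathfrak b}^\perp$. The mixed blocks thus involve only $\mathfrak t=\bigoplus\mathfrak t_{\mathfrak a}$, and $\mathfrak e_0$ has the stated form. Conversely, every such $\mathfrak e_0$ is a Lagrangian subalgebra complementary to $\mathfrak g_0$.

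By Lemmas 2.1 and 3.3, it remains to find the $\mathfrak e_0$-invariant Lagrangian subspaces of $(\mathfrak g_1)_{\mathbb C}$. For $Z\in\mathfrak t$, the element $(\lambda+i)Z$ acts on $\mathfrak g^\alpha$ by the scalar $i\alpha(Z)+\alpha(\lambda Z)$. Its real part $i\alpha(Z)$ separates the odd roots, so an invariant real subspace is a sum $\bigoplus\mathfrak e^\alpha$.

Such a sum is Lagrangian exactly when condition 1 holds. It is invariant under the complex lines $\mathfrak g^\gamma$ exactly when condition 2 holds. It is invariant under $(\lambda+i)\mathfrak t$ exactly when condition 3 holds. Theorem 5.2 is proved.

### 7.3 Proof of Corollary 5.3

In cases (A) and (B), an element $X$ of the carrier rescales the definite form $\beta$ infinitesimally by $\chi(X)$. Its trace on $U$ is therefore $\frac12\chi(X)\dim U$. In case (B), its trace on $\mathfrak l_0$ is $\chi(X)$.

In case (C), the traces of $Y_+$ and $Y_-$ on $\mathfrak l_0$ are $1+\dim F$ and $1$. Their traces on $U$ are $\frac12\dim U_+$ and $\frac12\dim U_-$. The other generators are traceless. This proves the criteria in (a).

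For $psu(2,2|4)$, the space $S$ consists of the complex $2\times4$ matrices, with $[Q,Q]=QQ^\dagger$ in the space $V$ of Hermitian $2\times2$ matrices. The subspaces $S_{e_\pm}\cong\mathbb C^4$ are the two rows, and the $K_j$ add multiples of the second row to the first. With $m_\pm=0$ and $c=0$, the following choices satisfy all the conditions:

- for $\dim F=0$, two orthogonal complex lines;
- for $\dim F=1$, with $F$ the real off-diagonal matrices, $U_+=\mathbb R^4$ and $U_-=\mathbb R^2\subset\mathbb R^4$;
- for $\dim F=2$, $U_+=\mathbb C^3$ and $U_-=\mathbb C\subset\mathbb C^3$.

For (b), the supertrace vanishes if and only if
$$\sum_{\gamma>0}\gamma=\sum_{j,k}(d_{jk}-1)(\epsilon_j-\delta_k)\qquad\text{on }\mathfrak t .$$
On $\mathfrak t$ we have $\sum\epsilon_j=\sum\delta_k=0$. Comparing the coefficients of the $\epsilon_j$ gives
$$\sum_k(d_{jk}-1)=5-2j+a$$
for an integer $a$ independent of $j$. These sums lie in $[-4,4]$, so $a\in\{-1,0,1\}$.

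By condition 2, each row of $(d_{jk})$ consists of zeros, then at most one entry $1$, then twos. A row is therefore determined by its sum. This gives the three stated matrices, with diagonal entries $1+a$. Each of them satisfies condition 2 and the equation for the coefficients of the $\delta_k$. Q.E.D.

## 8 Final remarks

1. The bosonic triangular $r$-matrices remain as parameters in Theorem 4.2(I) and (III) for $n>4$, and in Theorem 5.1(A). We have also not listed the split solutions for $osp(1|4)$, $osp(2|4)$ and $su(2,2|1)$. For a given bosonic part, Lemma 3.3 reduces these to linear algebra.
2. Theorem 3.1 applies to Poincaré superalgebras with central charges and compact internal symmetry, and the proof of (I) carries over unchanged. The non-triangular structures on these larger algebras are not treated here.
3. Positivity is essential. Without it, any odd $Q\neq0$ with $[Q,Q]=0$ gives the triangular $r$-matrix $Q\otimes Q$, whose bosonic part is zero.
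4. After complexification, every Lie superbialgebra found above has a formal quantization, by Geer's extension [12] of the Etingof–Kazhdan theorem.

## References

[1] N. Andruskiewitsch, *Lie superbialgebras and Poisson–Lie supergroups*, Abh. Math. Sem. Univ. Hamburg **63** (1993), 147–163.

[2] N. Andruskiewitsch and P. Jancsa, *On simple real Lie bialgebras*, Int. Math. Res. Not. (2004), no. 3, 139–158; math/0210261.

[3] A. Borowiec, J. Lukierski, M. Mozrzymas and V. N. Tolstoy, *N=1/2 deformations of chiral superspaces from new quantum Poincaré and Euclidean superalgebras*, arXiv:1112.1936.

[4] A. Borowiec, J. Lukierski and V. N. Tolstoy, *New twisted quantum deformations of D=4 super-Poincaré algebra*, arXiv:0803.4167; *Real and pseudoreal forms of D=4 complex Euclidean (super)algebras and super-Poincaré/super-Euclidean r-matrices*, arXiv:1510.09125.

[5] R. Borsato and S. Driezen, *All Jordanian deformations of the $AdS_5\times S^5$ superstring*, arXiv:2212.11269.

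[6] R. Borsato and L. Wulff, *Target space supergeometry of $\eta$ and $\lambda$-deformed strings*, JHEP **10** (2016), 045.

[7] G. Calvaruso and A. Zaeim, *Four-dimensional Lorentzian Lie groups*, Differential Geom. Appl. **31** (2013), 496–509.

[8] F. Delduc, M. Magro and B. Vicedo, *Derivation of the action and symmetries of the q-deformed $AdS_5\times S^5$ superstring*, JHEP **10** (2014), 132.

[9] A. J. Di Scala and T. Leistner, *Connected subgroups of $SO(2,n)$ acting irreducibly on $\mathbb R^{2,n}$*, Israel J. Math. **182** (2011), 103–121.

[10] A. J. Di Scala and C. Olmos, *The geometry of homogeneous submanifolds of hyperbolic space*, Math. Z. **237** (2001), 199–209.

[11] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. **1** (1990), 1419–1457.

[12] N. Geer, *Etingof–Kazhdan quantization of Lie superbialgebras*, Adv. Math. **207** (2006), 1–38.

[13] B. Hoare and F. K. Seibold, *Supergravity backgrounds of the $\eta$-deformed $AdS_2\times S^2\times T^6$ and $AdS_5\times S^5$ superstrings*, arXiv:1811.07841.

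[14] H. Ishi, *On symplectic representations of normal j-algebras and their application to Xu's realizations of Siegel domains*, Differential Geom. Appl. **24** (2006), 588–612.

[15] P. Kosiński, J. Lukierski, P. Maślanka and J. Sobczyk, *Quantum deformation of the Poincaré supergroup and $\kappa$-deformed superspace*, hep-th/9405076.

[16] P. P. Kulish, V. D. Lyakhovsky and M. A. del Olmo, *Chains of twists for classical Lie algebras*, J. Phys. A **32** (1999), 8671–8684.

[17] W. Nahm, *Supersymmetries and their representations*, Nucl. Phys. B **135** (1978), 149–166.

[18] K.-H. Neeb and H. Salmasian, *Lie supergroups, unitary representations, and invariant cones*, arXiv:1012.2809.

[19] O. S. Rothaus, *The construction of homogeneous convex cones*, Ann. of Math. **83** (1966), 358–376.

[20] V. N. Tolstoy, *Multiparameter quantum deformations of Jordanian type for Lie superalgebras*, math/0701079.

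[21] S. J. van Tongeren, *Unimodular jordanian deformations of integrable superstrings*, SciPost Phys. **7** (2019), 011.

[22] E. B. Vinberg, *The Morozov–Borel theorem for real Lie groups*, Dokl. Akad. Nauk SSSR **141** (1961), 270–273.

[23] J. C. Willems, *Least squares stationary optimal control and the algebraic Riccati equation*, IEEE Trans. Automat. Control **16** (1971), 621–634.

[24] S. Zakrzewski, *Poisson structures on the Poincaré group*, Comm. Math. Phys. **185** (1997), 285–311; q-alg/9602001.
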